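\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Length-convexity and lines of minima]{Length-convexity and non-uniqueness\\ for lines of minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerckhoff showed that any two points in the Teichm\"uller space of a closed surface lie on a line of minima, and left open whether this line is unique. We show that uniqueness fails in every genus $g\geq 5$: there are pairs of points, arbitrarily close to each other, that lie on infinitely many lines of minima. Consequently no Riemannian metric has all lines of minima as geodesics. The proof, like a recent argument of Gupta, combines an involution with the convexity of logarithms of positive exponential sums. We use the case of equality in this convexity, in the space of right-angled hyperbolic polygons.
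\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus $g\geq 2$ with Teichm\"uller space $\T(S)$, and $\ell_a:\T(S)\to\R$ is the length function of a measured lamination $a$. Two measured laminations $a,b$ \textit{fill} $S$ if every non-zero measured lamination has positive intersection number with one of them. In that case, for each $t>0$, the function $\ell_a+t\ell_b$ attains its minimum at a single point $X_{a,b}(t)$, and
\begin{equation}\label{eq:line}
\LL(a,b)=\{X_{a,b}(t)\ \vert\ t>0\}
\end{equation}
is the \textit{line of minima} of $a$ and $b$. Kerckhoff introduced these lines in \cite{Ker92} as a hyperbolic counterpart of Teichm\"uller geodesics, and proved that any two distinct points of $\T(S)$ lie on one. His work left open the analogue of Teichm\"uller's uniqueness theorem: is there only one line of minima through two given points?

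\medskip

\noindent Our main result gives a negative answer.

\begin{thm}\label{thm:main}
Let $g\geq 5$. There is a line of minima $\LL\subset\T(S)$ and a point $Z\in\LL$ such that every neighborhood of $Z$ contains two distinct points of $\LL$ through which pass infinitely many lines of minima. These lines are distinct as subsets of $\T(S)$, and are defined by weighted multicurves with the same two supports.
\end{thm}

To our knowledge no example of non-uniqueness was known in any genus; see \cite{Ser12} for a survey of the subject. The closest results concern the large-scale behavior of these lines. D\'iaz-Series studied their limit points in \cite{DS}. Choi-Rafi-Series compared them with Teichm\"uller geodesics in \cite{CRS1}, and proved in \cite{CRS2} that they are uniform quasi-geodesics. Lines of minima also arise as limits of quasi-Fuchsian and anti-de Sitter manifolds with small bending (\cite{Ser05}, \cite{BS}). In the latter setting a pair of laminations is now known to determine the manifold (\cite{PSS}); our theorem is about the reverse problem of recovering the laminations from two points.

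\medskip

Our method shares two ingredients with the recent paper \cite{Gup} of Gupta. There, lengths for Hitchin representations are shown to be convex because they are limits of logarithms of positive sums of exponentials, a principle that goes back to Kingman \cite{Kin}. (For the convexity in shear coordinates on $\T(S)$, see \cite{BBFS}.) Convexity is then used to move a representation into the fixed set of an involution. We use the same two ingredients to move a line of minima \textit{out of} the fixed set of an involution, while two of its points stay in place.

\medskip

The construction takes place in the space $\PP_n$ of right-angled hyperbolic $n$-gons with labelled sides. A \textit{diagonal} is the common perpendicular of two non-adjacent sides. Fix one side, and let $\gamma:\PP_n\to\R$ be its length. In \S2.2 we specify two collections $\A$ and $\B$, each consisting of disjoint diagonals. Exactly one of these diagonals meets the fixed side. It belongs to $\A$, and we write $\A'$ for the rest of $\A$. Let $\langle\A\rangle$ denote the linear span of the length functions of the diagonals in $\A$. The main step is the following.

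\begin{thm}\label{thm:polygon}
Let $n\geq 8$. There are $F\in\langle\A\rangle$ and $G\in\langle\B\rangle$ with all coefficients positive, and a real-analytic path $(\Pi_t)_{t\in[1,2]}$ in $\PP_n$ with $\Pi_t$ a critical point of $F+tG$, that have the following property. For every sufficiently small $\theta>0$ there are $f\in\langle\A'\rangle$ and $h\in\langle\B\rangle$ such that the relation
\begin{equation}\label{eq:odd}
df+t\,dh=0\quad\text{on }\ker d\gamma\text{ at the point }\Pi_t
\end{equation}
holds for two values of $t$ that differ by $\theta$, but does not hold for all $t\in[1,2]$.
\end{thm}

To deduce Theorem \ref{thm:main}, we build $S$ from eight copies of the polygon. The path $\Pi_t$ becomes part of a line of minima fixed by the reflection in the chosen side, and $(f,h)$ becomes a variation of the weights that is odd under this reflection.

The idea behind Theorem \ref{thm:polygon} is that $(F,G)$ itself would solve \eqref{eq:odd}, were it not for the diagonal in $\A\setminus\A'$. In a suitable degeneration, the length of that diagonal differs from an element of $\langle\A'\rangle$ by a function of $\gamma$ and by the convex function $\log(e^{D/2}+e^{-D/2})$, where $D\in\langle\A'\rangle$. This function has the same slope at two points exactly when $D$ has the same value there, and the slope can then be absorbed into the coefficient of $D$. We choose the weights so that $D$ is not monotone along the path, and show that the resulting solution persists near the degeneration.

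\medskip

\noindent Since the two points can be arbitrarily close, we also obtain:

\begin{cor}\label{cor:geod}
For $g\geq 5$, there is no smooth Riemannian metric on $\T(S)$ for which every line of minima, suitably parametrized, is a geodesic.
\end{cor}

We do not decide the question for $g=2,3,4$. Our examples are symmetric and lie in the thin part of $\T(S)$, and we make no claim about generic pairs of points.

\section{Preliminaries}

\subsection{Lines of minima}
We use two facts from \cite{Ker83} and \cite{Ker92}:
\begin{itemize}
\item[(a)] If $a,b$ fill $S$ and $t>0$, then $\ell_a+t\ell_b$ is proper and has exactly one critical point, namely $X_{a,b}(t)$. (It is strictly convex along earthquake paths.)
\item[(b)] If $a\neq0$, then $d\ell_a$ vanishes nowhere.
\end{itemize}
Thus $\LL(a,b)$ is the set of points where $d\ell_a$ is a negative multiple of $d\ell_b$. By (b) this set is closed, and $t\mapsto X_{a,b}(t)$ is injective. For weighted multicurves with fixed supports, (a) implies that $X_{a,b}(t)$ depends continuously on $t$ and on the positive weights.

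\subsection{Right-angled polygons}
We write $ij$ for the diagonal between the sides $i$ and $j$, and $\ell_{ij}$ for its length. If a single side lies between $i$ and $j$, then $ij$ is that side. Two diagonals cross when their labels are linked in the cyclic order, and are disjoint otherwise. A \textit{triangulation} is a maximal collection of disjoint diagonals. It has $n-3$ members and cuts the polygon into right-angled hexagons and pentagons, so its lengths are global real-analytic coordinates $\PP_n\to\R_{>0}^{n-3}$. We refer to \cite[Chapter 2]{Bus} for the trigonometry of these pieces.

In the hyperboloid model, let $\nn_i\in\R^{2,1}$ be the outward unit normal of the side $i$, and put $c_{ij}=-\langle\nn_i,\nn_j\rangle$. Then $c_{ij}=0$ for adjacent sides and $c_{ij}=\cosh\ell_{ij}$ for non-adjacent ones. The Gram determinant of three normals is $-\Delta_{ijk}^2$, where
$$\Delta_{ijk}=\bigl(c_{ij}^2+c_{jk}^2+c_{ik}^2+2c_{ij}c_{jk}c_{ik}-1\bigr)^{1/2}.$$
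The following standard formula has only positive terms, like the monodromy formula in \cite{Gup}.

\begin{lem}\label{lem:flip}
If the diagonals $ij$ and $kl$ cross, then
\begin{equation}\label{eq:flip}
(c_{kl}^2-1)\,c_{ij}=\Delta_{ikl}\Delta_{jkl}+c_{ik}c_{jk}+c_{il}c_{jl}+c_{kl}(c_{ik}c_{jl}+c_{il}c_{jk}).
\end{equation}
\end{lem}
\begin{proof}
A unit normal $\mathbf m$ of the geodesic containing $kl$ is orthogonal to $\nn_k$ and $\nn_l$. Inverting the Gram matrix of $\nn_k,\nn_l$ shows that the projections of $\nn_i$ and $\nn_j$ to their span have inner product
$$-\frac{c_{ik}c_{jk}+c_{il}c_{jl}+c_{kl}(c_{ik}c_{jl}+c_{il}c_{jk})}{c_{kl}^2-1}.$$
In the same way $\langle\nn_i,\mathbf m\rangle^2=\Delta_{ikl}^2/(c_{kl}^2-1)$, and likewise for $j$. The numbers $\langle\nn_i,\mathbf m\rangle$ and $\langle\nn_j,\mathbf m\rangle$ have opposite signs since $kl$ separates $i$ from $j$. Adding the two contributions gives \eqref{eq:flip}.
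\end{proof}

From now on $n=r+7$ with $r\geq1$, and the sides are labelled, in cyclic order,
$$0,\ 1,\ 2,\ 3,\ 4_1,\ldots,4_r,\ 5,\ 6,\ 7.$$
We abbreviate $4_1$ to $4$. We call $1,2,3,5,6,7$ the \textit{near} sides and $4_1,\ldots,4_r$ the \textit{far} sides. The fixed side is $0$, so that $\gamma=\ell_{17}$. Define
\begin{align*}
\A&=\{13,\ 57,\ 14,\ 47,\ 04\}\cup\{4_j5\ \vert\ 1\leq j<r\},\qquad \A'=\A\setminus\{04\},\\
\B&=\{26,\ 16,\ 25\}\cup\{24_j\ \vert\ 1\leq j\leq r\}.
\end{align*}
Both $\A$ and $\B\cup\{17\}$ are triangulations. We use the notation
\begin{gather*}
P=\ell_{13},\qquad P'=\ell_{57},\qquad D=\ell_{14}-\ell_{47},\qquad \sigma=\tfrac12(\ell_{14}+\ell_{47}),\\
w=\ell_{26},\qquad v_1=\ell_{16},\qquad v_2=\ell_{25},\qquad x_j=\ell_{4_j5}\quad(1\leq j<r).
\end{gather*}
The diagonals $26,16,25,35,17$ and $4_j5$ form a third triangulation. It gives the coordinates in which we shall work:
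\begin{equation}\label{eq:coords}
y=(w,v_1,v_2),\qquad x=(x_1,\ldots,x_{r-1}),\qquad \mu=c_{35}-1,\qquad \nu=c_{17}-1.
\end{equation}
In this triangulation, the triangles formed by near sides have $\Delta>0$ even when $\mu=\nu=0$. Hence the numbers $c_{ij}$ for near sides $i,j$ are functions of $(y,\mu,\nu)$ that extend analytically across $\mu=\nu=0$. For the same reason, when $r\geq 2$, the numbers $c_{34_j}$ and $c_{4_j5}$ are functions of $(x,\mu)$ that extend analytically across $\mu=0$. We write $O(\mu,\nu)$ for any function of the coordinates \eqref{eq:coords} that extends analytically across $\mu=\nu=0$ and vanishes there.

For a near side $i\in\{1,2,7\}$, let $p_i(y)$ be the value of $\log(c_{i3}+c_{i5})$ at $\mu=\nu=0$. If $r\geq2$, let $\kappa=1$ and let $q_j(x)$ be the value of $\log(c_{34_j}+c_{4_j5})$ at $\mu=0$. If $r=1$, let $\kappa=1/2$ and $q_1=0$.

\begin{lem}\label{lem:asymp}
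For $i\in\{1,2,7\}$ and $1\leq j\leq r$ we have
\begin{equation}\label{eq:as1}
\ell_{i4_j}=-\kappa\log\mu+p_i(y)+q_j(x)+\mathrm{const}+O(\mu,\nu),
\end{equation}
with a constant independent of $i$ and $j$. In particular $D=D_0(y)+O(\mu,\nu)$, where $D_0=p_1-p_7$. Moreover,
\begin{equation}\label{eq:as2}
\ell_{04}=\sigma+\log\bigl(e^{D/2}+e^{-D/2}\bigr)-\tfrac12\log\nu+\mathrm{const}+O(\mu,\nu).
\end{equation}
\end{lem}
\begin{proof}
Apply \eqref{eq:flip} with $kl=35$, so that $c_{kl}^2-1=\mu(2+\mu)$. At $\mu=0$ we have $\Delta_{i35}=c_{i3}+c_{i5}>0$. If $r\geq2$, the right-hand side of \eqref{eq:flip} is therefore analytic, and equals $2e^{p_i+q_j}$ at $\mu=\nu=0$. If $r=1$, the formula reduces to $c_{i4}=\Delta_{i35}/\sqrt{\mu(2+\mu)}$. In both cases \eqref{eq:as1} follows, since $\operatorname{arccosh}c-\log(2c)$ is an analytic function of $c^{-2}$ that vanishes at $0$.

Next, \eqref{eq:flip} with $kl=17$ gives $c_{04}=\Delta_{417}/\sqrt{\nu(2+\nu)}$, where
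$$\Delta_{417}^2=(c_{14}+c_{47})^2+2\nu\,c_{14}c_{47}+\nu(2+\nu).$$
By \eqref{eq:as1}, both $c_{14}/c_{47}$ and $c_{14}^{-2}$ extend analytically. Hence
$$\ell_{04}=\log(c_{14}+c_{47})-\tfrac12\log\nu+\mathrm{const}+O(\mu,\nu).$$
Finally $c_{14}+c_{47}=2\cosh\sigma\cosh(D/2)$, and $e^{-2\sigma}=O(\mu,\nu)$.
\end{proof}

\section{Convexity and the limiting problem}

We begin with the infinitesimal form of \cite[Lemma 3.1]{Gup}, including its case of equality.

\begin{lem}\label{lem:convex}
Let $u_1,\ldots,u_k$ be linear functionals on a finite-dimensional vector space, and let $\chi=\log\sum_i e^{u_i}$. Then $\operatorname{Hess}\chi(V,V)\geq0$, with equality exactly when all the numbers $u_i(V)$ agree. Moreover $\operatorname{Hess}(e^{\chi/2})(V,V)\geq0$, with equality exactly when they all vanish.
\end{lem}
\begin{proof}
The quantities $d\chi(V)$ and $\operatorname{Hess}\chi(V,V)$ are the mean and variance of the $u_i(V)$ for the probabilities $e^{u_i-\chi}$. Also $\operatorname{Hess}(e^{\chi/2})=e^{\chi/2}\bigl(\frac12\operatorname{Hess}\chi+\frac14d\chi^2\bigr)$.
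\end{proof}

In particular the function $\chi(D)=\log(e^{D/2}+e^{-D/2})$ in \eqref{eq:as2} satisfies $\chi''>0$. We now study the two pieces into which the polygon splits at $\mu=\nu=0$.

\subsection{The near sides}
The diagonal $26$ cuts the side $2$ into segments of lengths $\xi,\eta$, adjacent to the sides $1,3$ respectively. It cuts the side $6$ into segments of lengths $\xi',\eta'$, adjacent to the sides $7,5$. Thus $P=\xi+\eta$ and $P'=\xi'+\eta'$. The pentagon and hexagon formulas give
\begin{gather}
\cosh v_1=\sinh w\sinh\xi,\qquad \cosh v_2=\sinh w\sinh\eta',\label{eq:pent}\\
\cosh w=\frac{1+\nu+\cosh\xi\cosh\xi'}{\sinh\xi\sinh\xi'}=\frac{1+\mu+\cosh\eta\cosh\eta'}{\sinh\eta\sinh\eta'}.\label{eq:hex}
\end{gather}
By \eqref{eq:pent}, $\xi$ and $\eta'$ depend only on $y$. The first fraction in \eqref{eq:hex} has positive derivative in $\nu$ and negative derivative in $\xi'$, and similarly for the second. Hence, at $\mu=\nu=0$ and for every $y$,
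\begin{equation}\label{eq:Lambda}
\Lambda(y):=\partial_\mu(P+P')>0,\qquad \Lambda'(y):=\partial_\nu(P+P')>0.
\end{equation}

For the rest of this subsection $\mu=\nu=0$, so the near sides bound a hexagon with two ideal vertices. In the upper half-plane, place the sides $2$ and $6$ on the circles of radii $1$ and $e^w$ about the origin. Place the vertex between $7$ and $1$ at $-e^s$, and the vertex between $3$ and $5$ at $e^u$, where $0<s,u<w$. Put $s'=w-s$, $u'=w-u$ and $\psi(s)=\log\coth(s/2)$. Then $\xi,\xi',\eta,\eta'$ are the values of $\psi$ at $s,s',u,u'$ respectively. Since $\sinh\psi(s)=1/\sinh s$, we obtain
\begin{equation}\label{eq:near}
\begin{gathered}
P=\psi(s)+\psi(u),\qquad P'=\psi(s')+\psi(u'),\\
\cosh v_1=\frac{\sinh w}{\sinh s},\qquad\cosh v_2=\frac{\sinh w}{\sinh u'}.
\end{gathered}
\end{equation}
The vector $\nn_3+\nn_5$ is null and represents the point $e^u$. So if the side $i$ lies on the geodesic with endpoints $A,A'$, then $c_{i3}+c_{i5}$ equals $|e^u-A||e^u-A'|/|A-A'|$ up to a factor independent of $i$. The endpoints are $-e^{\pm s}$ for the side $1$, and $-e^{w\pm s'}$ for the side $7$. Using $s-u=u'-s'$, this gives
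\begin{equation}\label{eq:D0}
e^{D_0}=\frac{(\cosh s+\cosh u)\sinh s'}{(\cosh s'+\cosh u')\sinh s}=\frac{\cosh\frac{s+u}{2}\,\sinh s'}{\cosh\frac{s'+u'}{2}\,\sinh s}.
\end{equation}

For $t\in[1,2]$ and a small parameter $\delta\geq0$, consider the function
\begin{equation}\label{eq:Phi}
\Phi_t(y)=P+P'+t\,(w+\delta v_1+5\delta v_2).
\end{equation}
Given a covector $\omega(t)$ along a path $y(t)$, we regard it as an element of $\R^3$ using the coordinates $y$, and write $J\omega=(\omega,\dot\omega)\in\R^6$. Here and below, a dot denotes $d/dt$.

\begin{lem}\label{lem:near}
For all sufficiently small $\delta>0$ there is an analytic path $y(t)$, $t\in[1,2]$, of non-degenerate critical points of $\Phi_t$ such that:
\begin{itemize}
\item[(i)] the derivative of $D_0(y(t))$ is non-zero and has opposite signs at $t=1$ and $t=2$;
\item[(ii)] the following determinant does not vanish for any $t\in[1,2]$:
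$$E(t)=\det\bigl[(0,dD_0),\ J(dP'),\ J(dD_0),\ J(t\,dw),\ J(t\,dv_1),\ J(t\,dv_2)\bigr].$$
\end{itemize}
\end{lem}
\begin{proof}
We use the coordinates $(w,e_1,e_2)$ defined by $s=w/2+e_1$ and $u=w/2+e_2$. Put
$$R=\sinh\frac w2,\qquad T=\tanh\frac w2,\qquad \phi=\frac{2\cosh(w/2)}{\sqrt{4R^2+3}}.$$
We have $\psi'=-1/\sinh$ and $\psi''=\cosh/\sinh^2$. So for $\delta=0$ the function $\Phi_t$ has a critical point at
\begin{equation}\label{eq:crit}
e_1=e_2=0,\qquad R=2/t,
\end{equation}
with Hessian $\psi''(w/2)\,(dw^2+2de_1^2+2de_2^2)$. The implicit function theorem continues it to a non-degenerate critical point $y(t)$, analytic in $(t,\delta)$.

Along $e_1=e_2=0$ we have $D_0=0$ and $\coth v_1=\coth v_2=\phi$. There, differentiating \eqref{eq:near} and \eqref{eq:D0} and using $\coth w=(T+T^{-1})/2$, we find
\begin{equation}\label{eq:diffs}
\begin{aligned}
dP'&=-(dw-de_1-de_2)/R, & dD_0&=T(de_1+de_2)-2T^{-1}de_1,\\
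dv_1&=\phi\,\bigl(\tfrac12T\,dw-T^{-1}de_1\bigr), & dv_2&=\phi\,\bigl(\tfrac12T\,dw+T^{-1}de_2\bigr).
\end{aligned}
\end{equation}

\smallskip

\noindent (i) At the point \eqref{eq:crit} we have $2\psi''(w/2)=t/T$. The critical point equations for $e_1,e_2$ thus give $e_1=\delta\phi+O(\delta^2)$ and $e_2=-5\delta\phi+O(\delta^2)$. Hence
$$D_0(y(t))=-\delta N+O(\delta^2),\qquad N=\phi\,(4T+2T^{-1})=\frac{4(3R^2+1)}{R\sqrt{4R^2+3}},$$
where $R=2/t$ and the error term is analytic in $(t,\delta)$. Now
$$\frac{d\log N}{d\log R}=\frac{R^2-3}{(3R^2+1)(4R^2+3)}$$
is positive at $R=2$ and negative at $R=1$. This proves (i).

\smallskip

\noindent (ii) By continuity we may take $\delta=0$. Suppose that the six columns satisfy a linear relation at $t=t_0$, with coefficients $\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_1,\beta_2$ in that order. This means that the covector
$$\omega(t)=\alpha_1\,dP'+\bigl(\alpha_2+\alpha_0(t-t_0)\bigr)dD_0+t\,(\beta_0\,dw+\beta_1\,dv_1+\beta_2\,dv_2)$$
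along $y(t)$ is $O((t-t_0)^2)$. In the coordinates $(w,e_1,e_2)$, the vectors $V_1=(1,T^2/2,1-T^2/2)$ and $V_2=(1,0,0)$ lie in $\ker dD_0$. By \eqref{eq:crit} and \eqref{eq:diffs},
$$\omega(V_1)=t\,\bigl(\beta_0+\beta_2\,\phi/T\bigr),\qquad
\omega(V_2)=t\,\bigl(\beta_0-\tfrac12\alpha_1+\tfrac12(\beta_1+\beta_2)\,\phi T\bigr).$$
The functions $\phi/T$ and $\phi T$ have nowhere vanishing derivatives, because
$$\frac{d\log(\phi/T)}{d\log R}=\frac{3}{4R^2+3}-\frac{2}{R^2+1}<0,\qquad \frac{d\log(\phi T)}{d\log R}=\frac{3}{4R^2+3}>0.$$
So the vanishing of $\omega(V_1)$ to second order forces $\beta_2=\beta_0=0$, and that of $\omega(V_2)$ then forces $\beta_1=\alpha_1=0$. Since $dD_0\neq0$, also $\alpha_2=\alpha_0=0$.
\end{proof}

\subsection{The far sides}
For $m>0$ let $z=(\log m,x)\in\R\times\R_{>0}^{r-1}$, and define
$$B_j(z)=-\kappa\log m+q_j(x),\qquad 1\leq j\leq r.$$

\begin{lem}\label{lem:far}
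Both $(B_1,x_1,\ldots,x_{r-1})$ and $(B_1,\ldots,B_r)$ are coordinate systems on $\R\times\R_{>0}^{r-1}$. For $\Lambda,t>0$, the function $\Lambda m+t\sum_jB_j$ has a unique critical point. This point is non-degenerate, and its $x$-component is independent of $\Lambda$ and $t$.
\end{lem}
\begin{proof}
The first system is clearly a coordinate system. If $r=1$, then $m=e^{-2B_1}$ and everything is immediate, so let $r\geq2$.

At $\mu=0$, place the sides $3$ and $5$ on the vertical lines over $0$ and $1$ in the upper half-plane. The far sides then lie on semicircles of radii $\rho_1,\ldots,\rho_r$. Consecutive ones are orthogonal, the first is centered at $0$, and the last is centered at $1$. Thus
$$\sum_{j<r}\bigl(\rho_j^2+\rho_{j+1}^2\bigr)^{1/2}=1.$$
Any positive radii satisfying this equation give such a configuration, and the radii and $x$ are analytic functions of each other. If the $j$-th center is $o_j$, then $c_{34_j}=o_j/\rho_j$ and $c_{4_j5}=(1-o_j)/\rho_j$. Hence $q_j=-\log\rho_j$ and $e^{-B_j}=m\rho_j$. It follows that $(B_1,\ldots,B_r)$ is a diffeomorphism onto $\R^r$, and that
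$$m=\sum_{j<r}\bigl(e^{-2B_j}+e^{-2B_{j+1}}\bigr)^{1/2}.$$
By Lemma \ref{lem:convex}, the Hessian of $m$ in these coordinates is positive definite. Since $m\geq\frac1r\sum_je^{-B_j}$, the function $\Lambda m+t\sum_jB_j$ is also proper and bounded below. So it has a unique critical point, which is non-degenerate. Changing $\Lambda/t$ moves this point by adding the same constant to every $B_j$, which rescales $m$ and leaves $x$ unchanged.
\end{proof}

\section{Proof of Theorem \ref{thm:polygon}}

Fix $\delta>0$ as in Lemma \ref{lem:near}. For a small $\eps>0$, define
\begin{align*}
F&=P+P'+\eps^2\Bigl(\ell_{14}+\ell_{47}+\ell_{04}+\sum_{j<r}x_j\Bigr),\\
G&=w+\delta v_1+5\delta v_2+\eps\sum_{j\leq r}\ell_{24_j}.
\end{align*}
We rescale the coordinates by $\mu=\eps m$ and $\nu=\eps^2m'$, so that $(y,z,m')$ are coordinates on $\PP_n$, with $z=(\log m,x)$. The $y$- and $z$-directions together span $\ker d\gamma$. By Lemma \ref{lem:asymp}, each length occurring in $F$ or $G$ is the sum of a constant depending on $\eps$ and a function of $(y,z,m',\eps)$ that extends analytically across $\eps=0$. The constants play no role, since we only use differentials.

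\begin{lem}\label{lem:path}
For small $\eps>0$ there is a path $\Pi_t$, $t\in[1,2]$, of critical points of $F+tG$ whose coordinates $(y,z,m')$ are analytic in $(t,\eps)$ across $\eps=0$. At $\eps=0$, the $y$-component is the path $y(t)$ of Lemma \ref{lem:near}, and the $x$-component is constant.
\end{lem}
\begin{proof}
Write the critical point equations as
$$d_y(F+tG)=0,\qquad \eps^{-1}d_z(F+tG)=0,\qquad \eps^{-2}m'\partial_{m'}(F+tG)=0.$$
By Lemma \ref{lem:asymp} and \eqref{eq:Lambda}, the left-hand sides are analytic across $\eps=0$, and there the equations become
$$d_y\Phi_t=0,\qquad d_z\Bigl(\Lambda(y)\,m+t\sum_jB_j\Bigr)=0,\qquad \Lambda'(y)\,m'=\tfrac12 .$$
We solve them in turn, using Lemma \ref{lem:near}, Lemma \ref{lem:far} and \eqref{eq:Lambda}. The Jacobian of this system is block triangular with invertible diagonal blocks, so the implicit function theorem applies, uniformly for $t\in[1,2]$.
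\end{proof}

The space $W=\langle\A'\rangle\oplus\langle\B\rangle$ has dimension $2(r+3)$. We use the basis consisting of the six \textit{near} elements
$$P,\ P',\ D\in\langle\A'\rangle,\qquad w,\ v_1,\ v_2\in\langle\B\rangle,$$
and the $2r$ \textit{far} elements
$$\eps\sigma,\ \eps x_1,\ldots,\eps x_{r-1}\in\langle\A'\rangle,\qquad \eps\ell_{24_1},\ldots,\eps\ell_{24_r}\in\langle\B\rangle.$$
Define a linear map $L(t):W\to\R^3\oplus\R^r$ by
$$L(t)(f,h)=\bigl(d_y(f+th),\ \eps^{-1}d_z(f+th)\bigr)\quad\text{evaluated at }\Pi_t.$$
The relation \eqref{eq:odd} says exactly that $L(t)(f,h)=0$. Each near element is a function of $y$ plus a term $O(\mu,\nu)$, so its $z$-derivative is divisible by $\eps$. Therefore the matrix of $L(t)$ is analytic across $\eps=0$. Consider the square matrix
$$M(t,t')=\begin{pmatrix}L(t)\\[2pt] \bigl(L(t')-L(t)\bigr)/(t'-t)\end{pmatrix}.$$
It is analytic on $[1,2]^2$, and its lower block is $\dot L(t)$ when $t'=t$.

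\begin{lem}\label{lem:det}
For small $\eps>0$, the numbers $\det M(1,1)$ and $\det M(2,2)$ are non-zero and have opposite signs.
\end{lem}
\begin{proof}
Let $f_0=F-\eps^2(\ell_{04}-\sigma)$. Then $(f_0,G)\in W$, and its coefficient on the basis element $P$ is $1$. Since $\Pi_t$ is a critical point of $F+tG$, we have
$$L(t)(f_0,G)=-\eps^2\zeta(t),\qquad\text{where }\ \zeta=\bigl(d_y(\ell_{04}-\sigma),\ \eps^{-1}d_z(\ell_{04}-\sigma)\bigr).$$
By \eqref{eq:as2}, $\zeta$ is analytic across $\eps=0$, and at $\eps=0$ its first component is $\chi'(D_0)\,dD_0$. A column operation gives
\begin{equation}\label{eq:sharp}
\det M(t,t)=-\eps^2\det M^\sharp(t),
\end{equation}
where $M^\sharp(t)$ is $M(t,t)$ with the column of $P$ replaced by $(\zeta,\dot\zeta)$.

We evaluate $\det M^\sharp(t)$ at $\eps=0$. The six $y$-rows then vanish on the far columns, so after reordering the rows the matrix is block triangular. We compute the two diagonal blocks.

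Let $\mathsf A$ be the $r\times r$ matrix with columns $dB_1,dx_1,\ldots,dx_{r-1}$, and let $\mathsf B$ be the one with columns $dB_1,\ldots,dB_r$, both in the coordinates $z$. They are invertible by Lemma \ref{lem:far}. They depend only on $x$, so by Lemma \ref{lem:path} they are independent of $t$. By \eqref{eq:as1}, the block formed by the $z$-rows and the far columns is
$$\begin{pmatrix}\mathsf A&t\mathsf B\\0&\mathsf B\end{pmatrix}.$$

The block formed by the $y$-rows and the near columns is
$$\bigl[J(\chi'(D_0)\,dD_0),\ J(dP'),\ J(dD_0),\ J(t\,dw),\ J(t\,dv_1),\ J(t\,dv_2)\bigr].$$
Subtracting $\chi'(D_0)$ times the third column from the first turns the first into $\chi''(D_0)\,\dot D_0\cdot(0,dD_0)$. Hence, at $\eps=0$,
$$\det M^\sharp(t)=\pm\det\mathsf A\,\det\mathsf B\cdot\chi''(D_0)\,\dot D_0\,E(t),$$
with a sign independent of $t$. We have $\chi''>0$ by Lemma \ref{lem:convex}. By Lemma \ref{lem:near}, $E$ has constant sign on $[1,2]$, while $\dot D_0$ has opposite signs at the endpoints. So $\det M^\sharp(1)\det M^\sharp(2)<0$ at $\eps=0$. This persists for small $\eps$, and \eqref{eq:sharp} finishes the proof.
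\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Fix $\eps>0$ as in Lemmas \ref{lem:path} and \ref{lem:det}. For small $\theta>0$, the continuous function $t\mapsto\det M(t,t+\theta)$ has opposite signs at $t=1$ and $t=2-\theta$. It therefore vanishes at some $t_\theta$. A non-zero element $(f,h)$ of the kernel of $M(t_\theta,t_\theta+\theta)$ satisfies \eqref{eq:odd} at $t_\theta$ and at $t_\theta+\theta$. If it satisfied \eqref{eq:odd} for all $t\in[1,2]$, it would lie in the kernel of $M(1,1)$, which is invertible.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $g\geq5$ and $n=g+3$. Let $K=(\mathbb Z/2)^3$, with generators $\iota_0,\iota_1,\iota_2$. Assign $\iota_0$ to the side $0$ of the polygon $\Pi$, and assign $\iota_1,\iota_2$ alternately to the remaining sides. Form a surface from $\Pi\times K$ by gluing, along each side, the pairs of copies whose labels differ by the generator assigned to that side. Four copies meet at each corner. The result is a closed connected surface, which is orientable because there is a homomorphism $K\to\{\pm1\}$ sending each generator to $-1$. Its Euler characteristic is $8(1-n/2+n/4)=2-2g$, so we identify it with $S$.

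The group $K$ acts on $S$, hence on $\T(S)$, and its fixed set in $\T(S)$ is $\PP_n$. The quotient of $S$ by $K_0=\langle\iota_1,\iota_2\rangle$ is the double of $\Pi$ along the side $0$. So the fixed set of $K_0$ is
$$\widehat\PP=\{(\Pi^+,\Pi^-)\in\PP_n\times\PP_n\ \vert\ \gamma(\Pi^+)=\gamma(\Pi^-)\},$$
and $\iota_0$ acts on it by exchanging the two factors. We shall use the principle of symmetric criticality (see \cite{Pal}): if a function is invariant under a finite group, then a fixed point is critical as soon as it is critical for the restriction to the fixed set. This follows by averaging tangent vectors.

The preimage in $S$ of a diagonal $d$ is a union of disjoint simple closed geodesics. Let $\tilde d$ denote this multicurve, weighted so that its length function restricts to $\ell_d$ on $\PP_n$. Disjoint diagonals have disjoint preimages. Thus the functions $F,G$ of Theorem \ref{thm:polygon} are the restrictions to $\PP_n$ of $\ell_a,\ell_b$, where $a$ and $b$ are $K$-invariant positively weighted multicurves supported on the preimages of $\A$ and $\B$.

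\begin{lem}\label{lem:fill}
The multicurves $a$ and $b$ fill $S$.
\end{lem}
\begin{proof}
Otherwise, the boundary of the subsurface that they fill gives a non-empty $K$-invariant simple geodesic multicurve that crosses neither of them. Being simple and invariant, it can meet the preimage of a side only orthogonally or by running along it. So it is the preimage of a collection of diagonals, none of which crosses a member of $\A\cup\B$. Since $\A$ is a triangulation, these diagonals belong to $\A$. But $26$ crosses each of $13,57,14,47,04$, and $24_r$ crosses each $4_j5$ with $j<r$. This is a contradiction.
\end{proof}

By symmetric criticality and fact (a) of \S2.1, we have $\Pi_t=X_{a,b}(t)$ for $t\in[1,2]$. We set $\LL=\LL(a,b)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a small $\theta>0$, and let $(f,h)$ be as in Theorem \ref{thm:polygon}, so that \eqref{eq:odd} holds at $t_\theta$ and $t_\theta+\theta$.

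A diagonal $d\in\A'\cup\B$ is disjoint from the side $0$. Hence $\tilde d=d^++d^-$, where $d^+$ and $d^-$ are $K_0$-invariant and are exchanged by $\iota_0$. On $\widehat\PP$ their lengths are $\frac12\ell_d(\Pi^+)$ and $\frac12\ell_d(\Pi^-)$. Let $\alpha$ and $\beta$ be the signed multicurves obtained from $f$ and $h$ by replacing each $\ell_d$ with $d^+-d^-$. The function $\ell_\alpha+t\ell_\beta$ is invariant under $K_0$ and odd under $\iota_0$, and its restriction to $\widehat\PP$ is
$$\tfrac12(f+th)(\Pi^+)-\tfrac12(f+th)(\Pi^-).$$
The tangent vectors to $\widehat\PP$ at $(\Pi_t,\Pi_t)$ are the pairs $(V^+,V^-)$ with $V^+-V^-\in\ker d\gamma$. So symmetric criticality for $K_0$ shows that
\begin{equation}\label{eq:equiv}
d(\ell_\alpha+t\ell_\beta)=0\text{ at }\Pi_t\quad\Longleftrightarrow\quad\text{\eqref{eq:odd} holds at }t.
\end{equation}

For small $|\tau|$, the multicurves $a_\tau=a+\tau\alpha$ and $b_\tau=b+\tau\beta$ have positive weights and the same supports as $a$ and $b$. They fill $S$ by Lemma \ref{lem:fill}; let $\LL_\tau=\LL(a_\tau,b_\tau)$. We claim that for $\tau\neq0$ and $t\in[1,2]$,
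\begin{equation}\label{eq:claim}
\Pi_t\in\LL_\tau\quad\Longleftrightarrow\quad\text{\eqref{eq:odd} holds at }t,
\end{equation}
and that in this case $\Pi_t=X_{a_\tau,b_\tau}(t)$. Indeed, $\Pi_t=X_{a_\tau,b_\tau}(t')$ if and only if
$$d(\ell_a+t'\ell_b)+\tau\,d(\ell_\alpha+t'\ell_\beta)=0\quad\text{at }\Pi_t.$$
The involution $\iota_0$ fixes $\Pi_t$, preserves the first term and negates the second. So this equation holds exactly when both terms vanish. The first vanishes only for $t'=t$, and the claim follows from \eqref{eq:equiv}.

By \eqref{eq:claim}, every $\LL_\tau$ contains the two distinct points $\Pi_{t_\theta}$ and $\Pi_{t_\theta+\theta}$. Now choose $t_*\in[1,2]$ at which \eqref{eq:odd} fails, and fix any Riemannian distance on $\T(S)$. For $\tau\neq0$, the closed set $\LL_\tau$ does not contain $\Pi_{t_*}$, so it is at positive distance from that point. This distance tends to $0$ as $\tau\to0$, since $X_{a_\tau,b_\tau}(t_*)\to\Pi_{t_*}$. Hence there are infinitely many distinct sets among the $\LL_\tau$.

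Finally, let $t_0$ be an accumulation point of $t_\theta$ as $\theta\to0$. Then $Z=\Pi_{t_0}$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geod}]
Suppose there is such a metric. Choose a neighborhood $U$ of $Z$ in which any two points are joined by a unique geodesic contained in $U$. Take $\theta$ such that the arc $\{\Pi_t\ \vert\ t_\theta\leq t\leq t_\theta+\theta\}$ lies in $U$. For small $\tau\neq0$, the arc of $\LL_\tau$ with the same endpoints also lies in $U$, so the two arcs coincide. By \eqref{eq:claim}, the relation \eqref{eq:odd} then holds on an interval, and by analyticity it holds on all of $[1,2]$. This contradicts Theorem \ref{thm:polygon}.
\end{proof}

\end{document}
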